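# The van der Waerden bound for perfect matchings in non-bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every simple $d$-regular graph on $2n$ vertices whose odd cuts all have at least $d$ edges has $((1+o(1))d/e)^n$ perfect matchings as $d\to\infty$, uniformly in $n$. No expansion is assumed. For the spectral expanders studied by Ebrahimnejad, Nagda and Oveis Gharan, we prove the exact bound $(d/e)^n$ for all large $d$, removing the exponential loss in their theorem. For near-Ramanujan graphs we obtain the optimal second-order term.

## 1. Introduction

Graphs have $2n$ vertices and are simple unless called multigraphs. We write $\operatorname{pm}(G)$ for the number of perfect matchings. Logarithms are natural and implied constants are absolute.

A $d$-regular graph is an *$\varepsilon$-expander* if all adjacency eigenvalues except the first have modulus at most $\varepsilon d$. It is a *$d$-graph* if at least $d$ edges leave every vertex set of odd size.

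By parity, every $(d-1)$-edge-connected $d$-regular graph is a $d$-graph. So is every $d$-regular graph with second eigenvalue $\lambda_2\le d-2$. Indeed, at least $|S|(d+1-|S|)\ge d$ edges leave $S$ if $1\le |S|\le d$, and at least $(d-\lambda_2)|S|/2\ge d$ leave it if $d<|S|\le n$.

### Previous results

A *bipartite* $d$-regular graph has at least $(d/e)^n$ perfect matchings, by the van der Waerden conjecture proved by Egorychev and Falikman. Schrijver [14] improved the base to
$$S_d=\frac{(d-1)^{d-1}}{d^{d-2}}=\frac{d+\frac12+O(1/d)}{e}.$$
Ebrahimnejad, Nagda and Oveis Gharan [3] raised the question of whether the van der Waerden bound extends to non-bipartite graphs. The best results known to me are as follows.

* **Expanders.** For $\varepsilon\le 1/11$, every $d$-regular $\varepsilon$-expander satisfies [3]
$$\operatorname{pm}(G)\ge (d/e)^n\left(\frac{\varepsilon}{2e^3d^6}\right)^{\varepsilon n}.\tag{1}$$
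For fixed $\varepsilon$, the base of this bound has order $d^{1-6\varepsilon}$.
* **All $d$-graphs.** Esperet, Kardoš, King, Král' and Norine [5] proved an exponential bound whose base does not grow with $d$. An entropy inequality of OpenAI [13] gives $\big(d(1-1/d)^{2(d-1)}\big)^n\ge(d/e^2)^n$, even for multigraphs. I quote [13] from memory; no proof below depends on it.
* **Degree growing with $n$.** The base $(1+o(1))d/e$ is known for Dirac graphs (Cuckler and Kahn [2], refined by Yi [17]). It is also known for pseudorandom graphs whose degree and spectral ratio grow fast enough with $n$ (Krivelevich [10]).

The algorithmic theorem of [3] has been superseded by OpenAI's FPRAS for all graphs (see [11]). This paper improves the counting theorem.

### New results

**Theorem 1.** There is a constant $C$ such that every simple $d$-graph with $d\ge2$ satisfies
$$\operatorname{pm}(G)\ge (d/e)^n\exp\left(-Cn\,\frac{(\log d)^{3/2}}{\sqrt d}\right).$$

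The Kahn–Lovász theorem gives $\operatorname{pm}(G)\le(d!)^{n/d}$. Hence $\operatorname{pm}(G)^{1/n}=(1+o(1))d/e$ for *every* simple $d$-graph, and the constant $1/e$ is optimal.

**Theorem 2.** For $0<\varepsilon\le1/5$ put
$$c=\frac1{1-2\varepsilon},\qquad \kappa(\varepsilon)=\frac{(1-c\varepsilon)^2}{2(1+2\varepsilon+2c\varepsilon^2)}+1-c=\frac12-O(\varepsilon).$$
Let $G$ be a $d$-regular $\varepsilon$-expander and let $r=n/d$. Then
$$\operatorname{pm}(G)\ge(d/e)^n\exp\Big(\kappa(\varepsilon)\big(r-\tfrac12\big)+\tfrac12-\tfrac12\log r-o(r)\Big),\tag{2}$$
where $o(r)/r\to0$ as $d\to\infty$, uniformly in $n$, $\varepsilon$ and $G$. In particular, there is an absolute $d_0$ such that for $d\ge d_0$ and $\varepsilon\le1/11$,
$$\operatorname{pm}(G)\ge (d/e)^n.$$

So for large $d$ the second factor in (1) can be deleted.

The limiting coefficient $\kappa=1/2$ is optimal. For fixed $d$ and $n\to\infty$, a random $d$-regular graph is with high probability a $(2/\sqrt d)$-expander [7] with at most $(S_d+o(1))^n$ perfect matchings [1]. Together with (2), this shows that the least possible growth rate for $(2/\sqrt d)$-expanders is $(d+\frac12+o(1))/e$.

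Section 7 shows that the exact bound $(d/e)^n$ fails for general $d$-graphs. I do not compute $C$ or $d_0$, and I claim no improvement for small degrees.

Theorem 1 follows from an entropy inequality. Let $P(G)$ be the perfect matching polytope. For $x\in P(G)$, let $H(x)$ be the largest entropy of a random perfect matching with edge marginals $x$, and put
$$F(x)=-\sum_e x_e\log x_e,\qquad D=F-H.$$

**Theorem 3.** Let $G$ have maximum degree at most $\Delta$. Let $a\in P(G)$ satisfy $a_e\le1/d$ for all $e$, where $d\ge2$. Then
$$D(a)\le n+O\big(n(\log\Delta)^{3/2}/\sqrt d\big).$$

In a $d$-graph, $a\equiv1/d$ lies in $P(G)$ by Edmonds' theorem. Since $F(a)=n\log d$ and $\log\operatorname{pm}(G)\ge H(a)$, Theorem 3 implies Theorem 1.

### Method and credits

We bound $D$ first when a two-colouring of the vertices leaves few monochromatic edges (Section 3), and then when these edges have small total weight (Section 4). Section 5 reduces the general case to the latter. Section 6 proves Theorem 2 independently.

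Comparing an entropy Hessian with the dimension of a face at an extremal point is an idea I recall from [13]. Gaussian moves in subspaces of small codimension follow Lovett and Meka [12]. Random bipartitions appear in [3]. Pairing the vertices in order to apply the local lemma to bisections appears in Ferber and Jain [6].

## 2. Preliminaries

Write $\partial S$ for the set of edges leaving $S$, and $s(x)=\sum_e x_e^2$. Let $T_x$ be the direction space of the smallest face of $P(G)$ containing $x$. Once a direction $u\in T_x$ is specified, $\Phi''$ means the second derivative of $t\mapsto\Phi(x+tu)$ at $0$. We write $\operatorname{Ent}$ for Shannon entropy.

We use three standard facts, all valid for multigraphs.

**Faces** (Edmonds' theorem and uncrossing; see [4]). The polytope $P(G)$ is defined by $x\ge0$, by $x(\partial v)=1$ for all $v$, and by $x(\partial S)\ge1$ for odd $S$. For each $x\in P(G)$ there is a laminar family $\mathcal L_x$ of odd sets, each with $|S|\ge3$ and $x(\partial S)=1$, such that
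$$T_x=\{u:\ \operatorname{supp}u\subseteq\operatorname{supp}x,\ \ u(\partial v)=0\ \forall v,\ \ u(\partial S)=0\ \forall S\in\mathcal L_x\}.$$

**Parallel edges.** Splitting an edge and its weight among parallel copies increases $F$ and $H$ equally, because the optimal law chooses the copies independently. So splitting does not change $D$.

**Exponential families.** The function $H$ is continuous: it is upper semicontinuous by compactness, and lower semicontinuous because it is concave on a polytope. On the relative interior of a face, $-H$ is the Legendre transform of the log-partition function of that face. It is therefore smooth there, with $-H''=u^T\Sigma^{-1}u$. Here $\Sigma$ is the covariance of the indicator vector $\xi$ of the maximum-entropy matching, inverted on its range $T_x$.

This has two consequences. First, for every vector $\ell$,
$$-H''\ge2\,\ell\cdot u-\operatorname{Var}(\ell\cdot\xi).\tag{3}$$
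Second, let $\mathcal A$ be a positive semidefinite quadratic form on $T_x$, and suppose $-H''\le\mathcal A(u)$ for all $u$ in a subspace $T\subseteq T_x$. Then
$$\dim T\le\mathbb E\,\mathcal A(\xi-x).\tag{4}$$
To see this, extend a $\Sigma^{-1}$-orthonormal basis of $T$ to such a basis $(u_i)$ of $T_x$. Then $\Sigma=\sum_i u_iu_i^T$, so the right side of (4) equals $\sum_i\mathcal A(u_i)$.

The next lemma uses the assumption that $G$ is simple.

**Lemma 4.** Let $x\in P(G)$ and $t\ge1$. Let $\mathcal L$ be a laminar family of odd sets, each with $x(\partial S)\le t$, that has at most $m$ minimal members. Then
$$|\mathcal L|\le\lceil2t\rceil(2m+8s(x)).$$
Moreover, $|\mathcal L_x|\le48s(x)$.

*Proof.* If $W\neq\emptyset$ and $x(\partial W)\le|W|/2$, the edges inside $W$ have total weight at least $|W|/4$. There are at most $|W|^2/2$ of them, so
$$\sum_{e\subseteq W}x_e^2\ge1/8.\tag{5}$$

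The inclusion forest of $\mathcal L$ splits into at most $2m$ chains $S_0\subset S_1\subset\cdots$ in which $S_i$ is the only child of $S_{i+1}$. Put $l=\lceil2t\rceil$. Over all chains, the sets $W=S_{(j+1)l}\setminus S_{jl}$ are disjoint. Each has $|W|\ge2l\ge4t$ and $x(\partial W)\le2t$. By (5) there are at most $8s(x)$ of them. A chain that yields $j$ such sets has at most $l(j+1)$ members, which proves the first claim.

The minimal members of $\mathcal L_x$ are disjoint and satisfy (5). The second claim therefore follows with $t=1$ and $m\le8s(x)$. ∎

Let $X$ be the symmetric matrix with entries $x_{uv}$. Let $\mathcal U_x$ be the span of its eigenvectors with eigenvalue at least $-1/2$. Since $\|X\|_F^2=2s(x)$,
$$\operatorname{codim}\mathcal U_x\le8s(x),\qquad |(I+X)^{-1}b|\le2|b|\quad(b\in\mathcal U_x),\tag{6}$$
where the inverse is taken on $\mathcal U_x$.

Finally, let $g$ be a standard Gaussian vector in a subspace of codimension $k$. Its covariance is the orthogonal projection onto that subspace. So for every matrix $M$,
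$$\mathbb E|Mg|^2\le\|M\|_F^2,\qquad |\mathbb E\,g^TMg-\operatorname{tr}M|\le k\|M\|,\tag{7}$$
with $M$ square in the second inequality.

In Sections 3–5, $G$ has maximum degree at most $\Delta$, where $\Delta\ge2$, and $L=\log\Delta$. Every $x\in P(G)$ then has $F(x)\le nL$ and $s(x)\ge n/\Delta$.

## 3. Few monochromatic edges

**Proposition 5.** Let $x\in P(G)$ and $\sigma\in\{\pm1\}^V$. Suppose at most $m$ edges of $\operatorname{supp}x$ are monochromatic under $\sigma$. For $1/\Delta\le\delta\le1/2$,
$$D(x)\le n+O\big(L\delta n+L(s(x)+m)/\delta\big).$$

*Proof.* We may assume $E(G)=\operatorname{supp}x$. Form $G'$ by replacing each edge with a *frozen* copy and a *moving* copy. On the polytope
$$\mathcal Y=\{y:(\delta x,(1-\delta)y)\in P(G')\},$$
which contains $x$, define
$$h(y)=H(\delta x,(1-\delta)y),\qquad \beta(y)=\sum_e\big[-y_e\log y_e+(1-y_e)\log(1-y_e)\big].$$

Let $d_v$ be the degree of $v$ in $\operatorname{supp}y$, and put $\nu(y)=\frac12\sum_v(d_v-2)_+$. The summands of $\beta$ at a vertex $v$ add to $0$ if $d_v\le2$, and to at most $\log d_v\le2(d_v-2)$ otherwise. Hence
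$$\beta(y)\le2\nu(y).\tag{8}$$

*Step 1: dimension.* Fix $y\in\mathcal Y$. Put $x'=(\delta x,(1-\delta)y)$ and $T=\{u:(0,u)\in T_{x'}\}$.

Suppose $S\in\mathcal L_{x'}$ contains no monochromatic edge. Then every edge vector $u$ satisfies
$$\sum_{v\in S}\sigma_v\,u(\partial v)=\sum_{e\in\partial S}\sigma_{e\cap S}\,u_e.$$
At $u=x'$ the left side is an odd integer. Since $x'(\partial S)=1$ and all frozen weights are positive, the signs on the right must all be equal. So the equation $u(\partial S)=0$ follows from the vertex equations.

The remaining sets of $\mathcal L_{x'}$ satisfy $x(\partial S)\le1/\delta$, and they form a family with at most $m$ minimal members. By Lemma 4 there are at most
$$k:=\lceil2/\delta\rceil(2m+8s(x))$$
of them. The number of edges with $0<y_e<1$, minus the number of vertices they cover, is $\nu(y)$. Therefore
$$\dim T\ge\nu(y)-k.\tag{9}$$

*Step 2: a quadratic form.* Fix $v$ with $d_v\ge2$. On the edges of $\operatorname{supp}y$ at $v$, consider
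$$\mathcal A_v(u)=\sum_{e\ni v}\frac{1-2y_e}{y_e(1-y_e)}\,u_e^2.$$
This form is nonnegative when $\sum_{e\ni v}u_e=0$, a fact due to Vontobel [16]. It is clear if all $y_e\le1/2$. Otherwise some edge has $y_1=1-t>1/2$, and the other weights sum to $t$. By Cauchy–Schwarz, the other terms add to at least
$$\frac{1-2t}{1-t}\sum_{e\ne1}\frac{u_e^2}{y_e}\ge\frac{1-2t}{t(1-t)}u_1^2,$$
which cancels the negative term.

For $u$ supported on $\operatorname{supp}y$, put $u^v_e=u_e-y_e\,u(\partial v)$ for $e\ni v$, and define
$$\mathcal A(u)=\tfrac12\sum_{v:\,d_v\ge2}\mathcal A_v(u^v).$$
Then $\mathcal A$ is positive semidefinite, and $\mathcal A(u)=-\beta''$ for $u\in T$. We regard $\mathcal A$ as a form on $T_{x'}$ by ignoring the frozen coordinates.

Let $\xi$ be the moving part of a random matching with marginals $x'$. Then $(\mathbb E\xi)^v=0$ and $\mathbb E(\xi_e^v)^2=(1-\delta)y_e(1-y_e)$. Thus
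$$\mathbb E\,\mathcal A(\xi-\mathbb E\xi)=(1-\delta)\nu(y).\tag{10}$$

*Step 3: minimization.* Define a convex function $f$ by $f(t)=0$ for $t\le3k$ and
$$f(t)=(1-\delta)\big(t-3k-3k\log(t/3k)\big)\qquad(t>3k).$$
We claim that $h\ge f\circ\beta$ on $\mathcal Y$.

If not, let $y$ minimize $h-f\circ\beta$. Since $h\ge0$, we have $\beta(y)>3k$. The second-order condition and the convexity of $f$ give $-h''\le f'(\beta(y))\mathcal A(u)$ for $u\in T$. Here $h''$ is $(1-\delta)^2$ times the second derivative of $H$ in direction $(0,u)$. By (4), (10) and (8),
$$\dim T\le\Big(1-\frac{3k}{\beta(y)}\Big)\nu(y)\le\nu(y)-\frac{3k}2.$$
This contradicts (9) and proves the claim.

Now take $y=x$. We have
$$h(x)=H(x)+n\operatorname{Ent}(\delta,1-\delta)=H(x)+O(L\delta n).$$
Also $F(x)-n\le\beta(x)\le nL$ and $k\ge n/\Delta$, so
$$f(\beta(x))\ge F(x)-n-O(L\delta n+Lk).$$
The proposition follows. ∎

## 4. Small monochromatic weight

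**Proposition 6.** Fix $\sigma\in\{\pm1\}^V$, and let $b(x)$ be the total weight of the monochromatic edges. For $x\in P(G)$ and $1/\Delta\le\delta\le1/2$,
$$D(x)\le n+O\big(L\delta n+L^2(s(x)+b(x))/\delta\big).$$

*Proof.* Put
$$\Phi(x)=s(x)+\sum_{e\text{ monochromatic}}x_e(1-\log x_e).$$
Separating the edges with $x_e\le\Delta^{-2}$ from the rest, and using $s\ge n/\Delta$, gives
$$s+b\le\Phi\le O(L(s+b)).\tag{11}$$

Let $\Lambda\ge1$, and let $x$ maximize $D-\Lambda\Phi$ on $P(G)$. Let $\mathcal B$ be the set of monochromatic edges in $\operatorname{supp}x$, and let $m=|\mathcal B|$. We show that $m=O(s+b)$ at this point, with a constant independent of $\Lambda$.

For $g\in\mathbb R^{\mathcal B}$, extended by zero, put $f_e=\sqrt{x_e}\,g_e$ and $\phi_v=f(\partial v)$. Require $\phi\in\mathcal U_x$, and set
$$\gamma=-(I+X)^{-1}\phi,\qquad t_{uv}=\gamma_u+\gamma_v,\qquad \dot x_e=f_e+x_et_e.$$
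Then $\dot x(\partial v)=0$ for all $v$. Require also that $\dot x(\partial S)=0$ for $S\in\mathcal L_x$, so that $\dot x\in T_x$. By (6) and Lemma 4, these requirements define a subspace of codimension $k\le56s$. Let $g$ be standard Gaussian in it.

By (7), $\mathbb E|f|^2\le b$ and $\mathbb E|\phi|^2\le2b$. Moreover,
$$\zeta:=\sum_e x_et_e^2=-\sum_e f_et_e=-\gamma\cdot\phi\le2|\phi|^2,$$
so $\mathbb E\zeta\le4b$.

Take $\ell_e=g_e/\sqrt{x_e}$ on $\mathcal B$ and $\ell_e=0$ elsewhere. Then
$$-F''=\sum_e\dot x_e^2/x_e=|g|^2-\zeta=\ell\cdot\dot x.$$
The variance in (3) is a positive semidefinite form in $g$ with trace at most $m$. Hence $\mathbb ED''\ge-k-4b$. Also
$$\Phi''=2|\dot x|^2-\sum_{e\in\mathcal B}(g_e+\sqrt{x_e}\,t_e)^2\le4|f|^2+5\zeta-\tfrac12|g|^2,$$
so $\mathbb E\Phi''\le24b-(m-k)/2$.

Maximality gives $\mathbb E(D-\Lambda\Phi)''\le0$. Since $\Lambda\ge1$, it follows that $m\le3k+56b=O(s+b)$.

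Now take $\Lambda$ to be a sufficiently large constant times $L/\delta$. By Proposition 5 and the lower bound in (11), the maximum of $D-\Lambda\Phi$ is at most $n+O(L\delta n)$. The upper bound in (11) finishes the proof. ∎

## 5. Proof of Theorem 3

We may assume $E(G)=\operatorname{supp}a$. Let $A$ be the symmetric matrix with entries $a_{uv}$.

Replace each edge $uv$ by two parallel copies, regarded as arcs $(u,v)$ and $(v,u)$. Let $\mathcal P$ be the perfect matching polytope of this multigraph. A point $z\in\mathcal P$ is a matrix $Z$, and $X=Z+Z^T$ is the matrix of a point $x\in P(G)$ with $D(x)=D(z)$. Put
$$p_u=\sum_vz_{uv},\qquad q_u=\sum_vz_{vu}=1-p_u,\qquad w_u=p_uq_u,\qquad y_{uv}=2a_{uv}p_uq_v,$$
and define
$$R(z)=\sum_uw_u,\qquad J(z)=\sum_{(u,v)}\Big(z_{uv}\log\frac{z_{uv}}{y_{uv}}-z_{uv}+y_{uv}\Big).$$

When $R$ is small, $x$ is nearly bipartite. When $J$ is small, so is $s(x)$. The plan is to decrease $R$ while keeping $J$ small and losing little in $D$.

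Expanding the logarithm gives
$$J=-F(z)-\sum_{(u,v)} z_{uv}\log(2a_{uv})+\sum_u\operatorname{Ent}(p_u,q_u)-n+2p^TAq.\tag{12}$$
So $J$ is continuous on $\mathcal P$ and smooth on the relative interior of each face.

Put $j_{uv}=(\sqrt{z_{uv}}-\sqrt{y_{uv}})^2$. The inequality $\log t\ge1-1/t$, applied to $t=\sqrt{z_{uv}/y_{uv}}$, gives $\sum j_{uv}\le J$. Since $z_{uv}\le\min(1,2y_{uv}+2j_{uv})$,
$$z_{uv}^2\le8y_{uv}^2+\min(4j_{uv},8j_{uv}^2),\qquad\text{and hence}\qquad s(x)=O(n/d+J).\tag{13}$$

**Lemma 7.** There are absolute constants $C_0\ge1$ and $\tau_0\in(0,1)$ with the following property. Let $z\in\mathcal P$, let $K$ satisfy $n/d+J\le K\le\tau_0R$, and put $\tau=K/R$. Then there is a Gaussian direction $\dot z\in T_z$ with
$$\mathbb ED''\ge-C_0K,\qquad \mathbb ER''\le-R/4,\qquad \mathbb EJ''\le C_0(K\sqrt\tau+R/d).$$

*Proof.* Since $R\le n/2$, we have $\tau\ge2/d$. Put $\rho=R/d+\tau K$, so that $\rho\le2K$. Products of vectors below are coordinatewise.

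*The direction.* Let $j_u=\sum_v(j_{uv}+j_{vu})$ and
$$U=\{u:\ w_u>0,\ j_u\le4\tau w_u\}.$$
Then $\sum_{u\notin U}w_u\le2J/(4\tau)\le R/2$.

For $g\in\mathbb R^U$, put $\theta_u=g_u/\sqrt{w_u}$ on $U$ and $\theta_u=0$ elsewhere. Require that $Z(p\theta)-Z^T(q\theta)\in\mathcal U_x$, and set
$$\gamma=(I+X)^{-1}\big(Z(p\theta)-Z^T(q\theta)\big),\qquad \alpha=q\theta+\gamma,\qquad \beta=-p\theta+\gamma,$$
$$\dot z_{uv}=z_{uv}(\alpha_u+\beta_v).$$
The row and column sums of $\dot z$ are $\dot p=p\alpha+Z\beta$ and $\dot q=q\beta+Z^T\alpha$. The choice of $\gamma$ gives $\dot p+\dot q=0$, which are the vertex equations.

Require also that $\dot z(\partial S)=0$ for $S\in\mathcal L_z$. These sets have $x(\partial S)=1$, so there are at most $48s(x)$ of them, as in Lemma 4. Now $\dot z\in T_z$. By (6) and (13), our requirements define a subspace of $\mathbb R^U$ of codimension $k=O(K)$. Let $g$ be standard Gaussian in it.

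*Small vectors.* For $v\in U$, (13) gives $\sum_uz_{uv}^2\le32q_v^2/d+128\tau^2w_v^2$. By (7),
$$\mathbb E|Z(p\theta)|^2\le\sum_{v\in U}\frac{p_v^2}{w_v}\sum_uz_{uv}^2=O(\rho).$$
The same argument applies to $Z^T(q\theta)$, and it also gives $\mathbb E|A(w\theta)|^2\le R/d$.

Write $\dot p=w\theta+\zeta$, where $\zeta=p\gamma+Z\gamma-Z(p\theta)$. Using (6) and $\|Z\|\le1$, we conclude that each of
$$Z(p\theta),\quad Z^T(q\theta),\quad A(w\theta),\quad\gamma,\quad\zeta$$
has expected squared norm $O(\rho)$. Below, $\mathrm{err}$ denotes any quantity with $\mathbb E|\mathrm{err}|=O(\rho)$.

*Cross terms.* Suppose a matrix $N$ has zero diagonal, and for some $t\geq 0$ satisfies
$$\sum_v|N_{uv}|\le t\,p_u\quad(u\in U),\qquad \sum_u|N_{uv}|\le t\,q_v\quad(v\in U).$$
Then
$$|(q\theta)^TN(p\theta)|\le\sum_{u,v\in U}|N_{uv}|\cdot\frac12\Big(\frac{g_u^2}{p_u}+\frac{g_v^2}{q_v}\Big)\le t|g|^2.$$
This quadratic form in $g$ has trace zero, so (7) gives
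$$|\mathbb E\,(q\theta)^TN(p\theta)|\le tk.\tag{14}$$

This applies to $N=Z$ with $t=1$. It also applies to $N=Z-Y$, where $Y=(y_{uv})$, with $t=5\sqrt\tau$. Indeed, for $u\in U$, Cauchy–Schwarz gives
$$\Big(\sum_v|z_{uv}-y_{uv}|\Big)^2\le j_u\cdot2\sum_v(z_{uv}+y_{uv})\le4\tau w_u\cdot6p_u\le24\tau p_u^2,$$
and columns are treated in the same way.

*The bound on $D''$.* Put $\mathcal E=-F''=\sum\dot z_{uv}^2/z_{uv}$. On the one hand,
$$\mathcal E=\alpha\cdot\dot p+\beta\cdot\dot q=\theta\cdot\dot p.$$
On the other hand, expanding the square gives
$$\mathcal E=|g|^2+|\gamma|^2+2\alpha^TZ\beta=|g|^2-2(q\theta)^TZ(p\theta)+\mathrm{err}.\tag{15}$$
By (14), $\mathbb E\mathcal E\ge|U|-O(K)$.

Apply (3) with $\ell_{uv}=\theta_u$, for which $\ell\cdot\dot z=\mathcal E$. This gives $D''\ge\mathcal E-\operatorname{Var}(\ell\cdot\xi)$. The indicator that $u$ is the tail of its matching arc has variance $w_u$. So $\operatorname{Var}(\ell\cdot\xi)$ is a positive semidefinite form in $g$ with trace $|U|$. Hence $\mathbb ED''\ge-O(K)$.

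*The bound on $R''$.* We have $R''=-2|\dot p|^2$. By (7),
$$\mathbb E|\dot p|^2\ge\tfrac12\mathbb E|w\theta|^2-\mathbb E|\zeta|^2\ge\tfrac12(R/2-k/4)-O(\rho)\ge R/4-O(\tau R).$$
This is at least $R/8$ if $\tau_0$ is small enough.

*The bound on $J''$.* By (12),
$$J''=\mathcal E-\sum_{u:\,w_u>0}\dot p_u^2/w_u-4\dot p^TA\dot p.$$
The middle sum is at least $2\theta\cdot\dot p-|g|^2=2\mathcal E-|g|^2$. Also
$$4\dot p^TA\dot p=4(w\theta)^TA(w\theta)+\mathrm{err}=2(q\theta)^TY(p\theta)+\mathrm{err}.$$
With (15), this yields
$$J''\le2(q\theta)^T(Z-Y)(p\theta)+\mathrm{err}.$$
By (14), $\mathbb EJ''\le O(K\sqrt\tau+\rho)=O(K\sqrt\tau+R/d)$. ∎

**Proof of Theorem 3.** Since $D\le F\le nL$, we may assume that $d$ exceeds a large constant and that $L\le d/4$. Note that $\Delta\ge d$. So $\delta=\sqrt{L/d}$ lies in $[1/\Delta,1/2]$.

Define the following functions of $z$:
$$K=\frac nd+J+\frac{4C_0R}{d},\qquad \tau=\frac KR,\qquad \Psi=2K-K^{5/4}R^{-1/4}.$$
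Let $\tau_1=\min(\tau_0,(64C_0)^{-4})$ and $\Omega=\{z\in\mathcal P:K\le\tau_1R\}$. The set $\Omega$ is compact. On it we have $R>0$ and $K\le\Psi\le2K$.

The point $z^0_{uv}=a_{uv}/2$ has $J=0$, $R=n/2$ and $K=O(n/d)$. So $z^0\in\Omega$.

Let $\Lambda=C_1L^2/\delta=C_1L^{3/2}\sqrt d$ for a large constant $C_1$. Let $z^*$ maximize $D-\Lambda\Psi$ on $\Omega$.

Suppose that $\tau<\tau_1$ at $z^*$, and take the direction from Lemma 7. Then $\mathbb EK''\le C_0K\sqrt\tau$. As a function of $(K,R)$, $\Psi$ is concave, with $0\le\partial_K\Psi\le2$ and $\partial_R\Psi=\tau^{5/4}/4$. Hence
$$\mathbb E\Psi''\le2C_0K\tau^{1/2}-K\tau^{1/4}/16\le-K\tau^{1/4}/32.$$
Since $\tau\ge2/d$,
$$\mathbb E(D-\Lambda\Psi)''\ge K\big(\Lambda d^{-1/4}/32-C_0\big)>0.$$
This contradicts maximality. So $R=K/\tau_1$ at $z^*$.

At $z^*$, colour $u$ with $+1$ if $p_u\ge1/2$, and with $-1$ otherwise. A monochromatic arc has a positive head or a negative tail. The monochromatic weight is therefore at most
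$$\sum_u\min(p_u,q_u)\le2R=O(K).$$
Also $s(x)=O(K)$ by (13). For $C_1$ large enough, Proposition 6 gives $D(z^*)-\Lambda\Psi(z^*)\le n+O(L\delta n)$. Consequently
$$D(a)=D(z^0)\le n+O(L\delta n)+\Lambda\Psi(z^0)=n+O\big(nL^{3/2}/\sqrt d\big).\qquad∎$$

## 6. Proof of Theorem 2

In this section $X$ is the adjacency matrix divided by $d$, and $B=X-\mathbf 1\mathbf 1^T/(2n)$. Then
$$\|B\|\le\varepsilon,\qquad B\mathbf 1=0,\qquad\operatorname{tr}B=-1,\qquad\|B\|_F^2=2r-1.$$
The entries of $B$ have modulus at most $1/d$, and its rows have squared norm at most $1/d$. Note that $r>1/2$. We assume $d$ is large and put $\eta=d^{-1/4}$.

Call $\sigma\in\{\pm1\}^V$ *balanced* if $\sigma\perp\mathbf 1$, and *good* if in addition $\|X\sigma\|_\infty\le6\eta$. Let $G_\sigma$ be the bipartite graph of bichromatic edges. Each perfect matching lies in exactly $2^n$ of these graphs, so
$$\operatorname{pm}(G)=2^{-n}\sum_{\sigma\text{ balanced}}\operatorname{pm}(G_\sigma).\tag{16}$$

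We use Gurvits's theorem [8]. If a nonnegative $n\times n$ matrix $W$ has at most $k$ nonzero entries in each column, where $k\le n$, then
$$\operatorname{per}W\ge\frac{k!}{k^k}\Big(1-\frac1k\Big)^{(k-1)(n-k)}\operatorname{cap}W,\qquad \operatorname{cap}W=\inf_{t>0}\frac{\prod_i(Wt)_i}{\prod_jt_j}.\tag{17}$$

**Lemma 8.** There is $c'=c+o(1)$ such that, with $M=B+c'B^2$, every good $\sigma$ satisfies
$$\log\operatorname{pm}(G_\sigma)\ge n\log\frac d{2e}+\tfrac12\log(\pi d)+r-\tfrac12-\tfrac12\sigma^TM\sigma-o(r).$$

*Proof.* Let $W$ be $2/d$ times the biadjacency matrix of $G_\sigma$, and put $b=X\sigma=B\sigma$. The weighted degree of $u$ is $1-\sigma_ub_u$. So (17) applies with $k=(1+o(1))d/2$.

By Stirling's formula and the inequality $(k-1)\log(1-1/k)\ge-1+1/(2k)$, the logarithm of the prefactor in (17) is at least
$$-n+\tfrac12\log(\pi d)+r-\tfrac12-o(r).$$
It remains to show that $\log\operatorname{cap}W\ge-\frac12\sigma^TB\sigma-\frac{c'}2|b|^2$.

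Since $\log t=\min_\phi(te^\phi-\phi-1)$,
$$\log\operatorname{cap}W=\inf_{\phi\in\mathbb R^V}\Big(\sum_{uv}W_{uv}e^{\phi_u+\phi_v}-\sum_u\phi_u\Big)-n,$$
where the first sum runs over the edges of $G_\sigma$. Put $\psi=\sigma\phi$ and $\chi(t)=e^{-|t|}-1+|t|$. Then $e^t\ge1+t+\chi(t)$, and therefore
$$\log\operatorname{cap}W\ge-\tfrac12\sigma^TB\sigma+\inf_\psi\Gamma(\psi),\qquad \Gamma(\psi)=\sum_{uv}W_{uv}\chi(\psi_u-\psi_v)-\psi\cdot b.$$

Let $\mathcal D(f)=\sum_{uv}W_{uv}(f_u-f_v)^2$. The weighted adjacency matrix of $G_\sigma$ is $X-SXS$, where $S=\operatorname{diag}\sigma$. Since $SXS\succeq-\varepsilon I$,
$$\mathcal D(f)\ge\lambda|f-\bar f|^2,\qquad \lambda=1-2\varepsilon-6\eta\ge\tfrac12,\tag{18}$$
where $\bar f$ is the mean of $f$.

As $b\perp\mathbf 1$, we may shift $\psi$ to have median $0$. Write $\psi=f+g$, where $f$ is $\psi$ truncated to $[-\sqrt\eta,\sqrt\eta]$. Along each edge, the increments of $f$ and $g$ have the same sign. The function $\chi$ is convex with $\chi(0)=0$, so $\Gamma(\psi)\ge\Gamma(f)+\Gamma(g)$. By Taylor expansion,
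$$\Gamma(f)\ge\tfrac12(1-o(1))\mathcal D(f)-f\cdot b.$$

By (18), each set $V'$ of at most $n$ vertices has boundary weight at least $|V'|/4$. Integrating over the level sets of $g$ gives
$$|g\cdot b|\le6\eta\|g\|_1\le24\eta\sum_{uv}W_{uv}|g_u-g_v|.$$
We have $\chi(t)-24\eta|t|\ge-(24\eta)^2$ for all $t$, and only edges meeting $\operatorname{supp}g$ contribute. Hence
$$\Gamma(g)\ge-O(\eta^2|\operatorname{supp}g|)\ge-O(\eta|f|^2).$$
Since $f$ has median $0$, we have $|f|^2\le3|f-\bar f|^2=O(\mathcal D(f))$. Altogether,
$$\Gamma(\psi)\ge\tfrac12(1-o(1))\lambda|f-\bar f|^2-|f-\bar f|\,|b|\ge-\tfrac12(c+o(1))|b|^2.\qquad∎$$

Next we sum over $\sigma$. Partition $V$ into ordered pairs $(u_i,v_i)$, $1\le i\le n$. Let $P$ be the matrix with columns $e_{u_i}-e_{v_i}$. For every $\omega\in\{\pm1\}^n$, the vector $P\omega$ is balanced.

Let $Q=P^TMP$, let $T$ be its strictly lower triangular part, and put $q=2\varepsilon+2c\varepsilon^2$. The entries and squared row norms of $M$ and $Q$ are $O(1/d)$. Since $\|P\|^2=2$, it follows that
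$$\|T+T^T\|\le q+o(1),\qquad \|T\|_F^2=O(r).$$

**Lemma 9.** For every pairing,
$$\log\Big(2^{-n}\sum_{\omega:\,P\omega\text{ good}}e^{-\omega^TQ\omega/2}\Big)\ge-\frac12\operatorname{tr}Q+\frac{\|T\|_F^2}{2(1+q)}-o(r).$$

*Proof.* For a random sign vector $\omega$, put
$$\mathcal V(\omega)=\operatorname{Ent}(\omega)-n\log2-\tfrac12\mathbb E\,\omega^TQ\omega.$$
By Jensen's inequality, the left side of the lemma is at least $\mathcal V(\omega')$ for any random $\omega'$ such that $P\omega'$ is always good. We first construct $\omega$ with large $\mathcal V$, and then alter it to make it good.

*Construction.* Put $t=1/(1+q)$. For $i=1,\dots,n$ in turn:

1. Let $\mu_i$ be $-t\sum_{j<i}T_{ij}\xi_j$, truncated to $[-\eta,\eta]$.
2. Draw $\omega_i\in\{\pm1\}$ with conditional mean $\mu_i$.
3. Put $\xi_i=\omega_i-\mu_i$.

The $\xi_i$ are martingale differences bounded by $2$. The matrix $\mathbb E\xi\xi^T$ is diagonal, with entries in $[1-\eta^2,1]$.

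Azuma's inequality gives $\Pr(|(T\xi)_i|>h)\le2e^{-\Omega(dh^2)}$ for all $h>0$. So $\omega=(I-tT)\xi+\zeta$, where the truncation error satisfies $\mathbb E|\zeta|^2\le ne^{-\Omega(\sqrt d)}$. Expanding $\omega^TQ\omega=\operatorname{tr}Q+\omega^T(T+T^T)\omega$ gives
$$\mathbb E\,\omega^TQ\omega\le\operatorname{tr}Q+(-2t+qt^2)\|T\|_F^2+o(r).$$
By the chain rule for entropy,
$$n\log2-\operatorname{Ent}(\omega)=\big(\tfrac12+o(1)\big)\mathbb E|\mu|^2\le\tfrac12t^2\|T\|_F^2+o(r).$$
Thus $\mathcal V(\omega)$ is at least the right side of the lemma.

*Alteration.* Call a vertex $u$ *exceptional* if $|(XP\omega)_u|>2\eta$. We have $|(XP\mu)_u|\le\eta$, and the rows of $XP$ have squared norm at most $1/d$. By Azuma's inequality, $u$ is exceptional with probability $e^{-\Omega(\sqrt d)}$.

Fix $\omega$. Add the pairs $u_iv_i$ to $G$ as edges, and let $l_i\in[0,\infty]$ be the distance in this graph from pair $i$ to the exceptional set. Let $\pi_i$ be $1-\eta(l_i-1)$, truncated to $[0,1]$. Independently for each $i$, replace $\omega_i$ by a uniform sign with probability $\pi_i$. Call the result $\tilde\omega$.

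If $u$ is exceptional, then $\pi_i=1$ for every pair containing a neighbour of $u$, so $(XP\tilde\omega)_u$ has mean $0$. For any other $u$, the values $\pi_i$ on these pairs differ by at most $3\eta$, so the mean has modulus at most $5\eta$.

By Hoeffding's inequality, each event $|(XP\tilde\omega)_u|>6\eta$ has probability at most $2e^{-\sqrt d/2}$. It shares variables with at most $2d^2$ other such events. By the Lovász local lemma, some outcome of positive probability is good. Choose one for each $\omega$ and call it $\omega'$.

If $\omega'_i\ne\omega_i$, then one of the $d^{O(1/\eta)}=e^{o(\sqrt d)}$ vertices within distance $1+1/\eta$ of pair $i$ is exceptional. So $\Pr(\omega_i'\ne\omega_i)\le e^{-\Omega(\sqrt d)}$. It follows that
$$\operatorname{Ent}(\omega)-\operatorname{Ent}(\omega')\le\sum_i\operatorname{Ent}(\omega_i\omega_i')=o(r),$$
and
$$\mathbb E|\omega^TQ\omega-\omega'^TQ\omega'|\le2\|Q\|\sqrt n\;\mathbb E|\omega-\omega'|=o(r).$$
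Hence $\mathcal V(\omega')\ge\mathcal V(\omega)-o(r)$. ∎

**Proof of Theorem 2.** Choose the pairing uniformly at random. Since $M\mathbf 1=0$,
$$\mathbb E\operatorname{tr}Q=\frac{2n}{2n-1}\operatorname{tr}M=-1+c(2r-1)+o(r).$$

For $i\ne j$,
$$Q_{ij}=M_{u_iu_j}+M_{v_iv_j}-M_{u_iv_j}-M_{v_iu_j}.$$
If the four vertices were independent and uniform, the mean square of this expression would be $\|M\|_F^2/n^2$, again because $M\mathbf 1=0$. Conditioning them to be distinct changes it by $O(1/(nd^2))$. Therefore
$$\mathbb E\|T\|_F^2=\tfrac12\|M\|_F^2+o(r)\ge(1-c\varepsilon)^2\big(r-\tfrac12\big)-o(r).$$

For a uniform pairing and uniform $\omega$, the vector $\sigma=P\omega$ is uniform among balanced vectors. Lemma 9 and Jensen's inequality give
$$\log\mathbb E_\sigma\big[\mathbf 1_{\sigma\text{ good}}\,e^{-\sigma^TM\sigma/2}\big]\ge\tfrac12+(\kappa(\varepsilon)-1)\big(r-\tfrac12\big)-o(r).$$
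Combining this with (16), Lemma 8 and $\binom{2n}n=(1+o(1))4^n/\sqrt{\pi n}$ proves (2).

Finally, if $\varepsilon\le1/11$ then $G$ is a $(1/11)$-expander, and
$$\kappa(1/11)=\frac{64}{81}\cdot\frac{99}{238}-\frac29=0.1064\ldots.$$
For large $d$, the exponent in (2) is then at least $r/10+0.44-\frac12\log r$. This expression is smallest at $r=5$, where it exceeds $0.13$. ∎

## 7. The exact bound fails without expansion

Let $d$ be large and odd. By Schrijver and Valiant [15], there are $d$-regular bipartite multigraphs $G_0$ with parts of size $m\to\infty$ and $\operatorname{pm}(G_0)\le(S_d+o(1))^m$.

Replace each vertex of one part by a copy of $K_d$, attaching its $d$ edges to distinct vertices of the copy. The resulting graph $G$ is simple and $d$-regular, with $n=m(d+1)/2$. A proper $d$-edge-colouring of $G_0$ extends to $G$. Each colour class crosses every odd cut, so $G$ is a $d$-graph.

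A perfect matching of $G$ uses at least one edge leaving each clique, and $m$ such edges in total. So it uses exactly one for each clique. By Stirling's formula, for $d$ and then $m$ large,
$$\operatorname{pm}(G)=((d-2)!!)^m\operatorname{pm}(G_0)\le(d/e)^n\big(\sqrt{2/e}+o(1)\big)^m<(d/e)^n.$$

Thus a loss of $e^{-\Omega(n/d)}$ is unavoidable in Theorem 1. I do not know whether a loss of $e^{-O(n/d)}$ suffices. See [9] for related open problems.
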